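\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=red]{hyperref}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareMathAlphabet{\cyr}{U}{wncy}{m}{n}
\newcommand{\Sha}{\cyr{X}}
\newcommand{\sha}{\cyr{x}}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\LN}{LN}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Sel}{Sel}
\newcommand{\tr}{{\operatorname{tr}}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sZ}{\mathcal{Z}}
\renewcommand{\epsilon}{\varepsilon}
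\renewcommand{\phi}{\varphi}

\newtheorem{Th}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{rems}[lemma]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Kahn's motivic formula]{A short proof of Kahn's motivic formula for the $L$-function of an abelian variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G40, 14C15}

\begin{abstract}
Kahn expressed the $L$-function of an abelian variety over a global function field in terms of Chow motives over the field of constants. We give a short proof. The Tate--\v Safarevi\v c motive is cut out of a fibred surface by an explicit projector: the closure of a projector on the generic fibre, with its N\'eron--Severi part removed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Kahn's formula}
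Let $C$ be a smooth, projective, geometrically connected curve over a field $k$, with function field $K$, and let $A$ be an abelian variety over $K$. For a prime $l$ invertible in $k$, put $H^1_l(A)=H^1(A_{K_s},\Q_l)$, where $K_s$ is a separable closure of $K$. When $k=\F_q$, the $L$-function of $A$ is the Euler product attached to this Galois representation. Grothendieck's trace formula \cite[\S 10]{Dc} gives
\begin{equation}\label{eq:L}
\begin{gathered}
L(A,s)=\frac{P_1(q^{-s})}{P_0(q^{-s})P_2(q^{-s})},\\
P_i(t)=\det\bigl(1-\phi t\mid H^i(\bar C,j_*H^1_l(A))\bigr).
\end{gathered}
\end{equation}
Here a bar denotes extension of scalars to an algebraic closure $\bar k$ of $k$, the map $j$ is the inclusion of the generic point, and $\phi$ is the geometric Frobenius.

Kahn \cite{K1} proved that the $P_i$ come from Chow motives over $k$. The purpose of this note is to simplify the proof. We use the following notation, for any $k$.

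\begin{itemize}
\item $G_k=\Aut(\bar k/k)$ and $F=K\bar k$. For a closed point $v\in\bar C$, $\sO_v$ is the henselian local ring at $v$ and $F_v$ is its field of fractions.
\item $B=\Tr_{K/k}A$ is Chow's trace, and $\LN(A)=A(F)/B(\bar k)$. This group is finitely generated by the Lang--N\'eron theorem \cite[Th.~6.8 and 7.1]{C}.
\item $\Sha(M)=\Ker\bigl(H^1(F,M)\to\prod_vH^1(F_v,M)\bigr)$ for a Galois module $M$ over $F$. Thus $\Sha(A)$ is the \emph{geometric} Tate--\v Safarevi\v c group.
\item $V_l(E)=\Q\otimes\varprojlim E[l^\nu]$ for an abelian group $E$, and $V_l(A)=V_l(A(K_s))$.
\item Chow groups and Chow motives have rational coefficients. Motives are contravariant, as in \cite{Sco}. For $k=\F_q$, $Z(M,t)$ is the $Z$-function of the motive $M$, recalled in \eqref{eq:Z}.
\end{itemize}

\begin{Th}[Kahn]\label{T1}
Suppose that $k=\F_q$.\\
a) If $h^1(B)$ is the weight $1$ summand of the motive of $B$ \cite{DM}, then
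\[P_0(t)=Z(h^1(B),t),\qquad P_2(t)=Z(h^1(B),qt).\]
b) Let $\ln(A,K/k)$ be the Artin motive defined by $\LN(A)$. There is an effective Chow motive $\sha(A,K/k)$ of weight $2$ over $k$, with $l$-adic realisation $V_l(\Sha(A))(-1)$ for every $l\nmid q$, such that
\[P_1(t)=Z(\ln(A,K/k),qt)^{-1}\cdot Z(\sha(A,K/k),t)^{-1}.\]
Both factors are polynomials.
\end{Th}

The difficulty is to construct $\sha(A,K/k)$, since this calls for an idempotent modulo rational equivalence. We know of two constructions, both due to Kahn. The one in \cite{K1} uses a fibred surface $S$, Murre's Chow--K\"unneth decomposition of $S$, and its refinement in \cite{KMP}, which produces the transcendental motive $t^2(S)$. It then needs the computation of $\End(t^2(S))$ in \cite[Th.~7.4.3]{KMP}, and a ring homomorphism between correspondences at the generic point whose compatibility with cohomology is left to the reader \cite[Prop.~3.1]{K1}. The construction in \cite{K2} rests on adjoint functors between categories of birational motives. It also gives functoriality in $A$, which is not part of Theorem~\ref{T1} and is not treated here.

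\subsection{The method}
We prove two independent statements, neither of which needs $k$ to be finite.

\begin{Th}\label{T2}
For any $k$, there are isomorphisms of $G_k$-modules
\[H^0(\bar C,j_*H^1_l(A))\simeq H^1_l(B),\qquad H^2(\bar C,j_*H^1_l(A))\simeq H^1_l(B)(-1)\]
and an exact sequence of $G_k$-modules
\[0\to\LN(A)\otimes\Q_l\to H^1(\bar C,j_*H^1_l(A))(1)\to V_l(\Sha(A))\to0.\]
\end{Th}

\begin{Th}\label{T3}
For $k$ perfect, there are a smooth projective $k$-surface $S$ and a projector $e\in CH^2(S\times S)$ such that, for every $l$ invertible in $k$,
\[eH^i(\bar S,\Q_l)=0\quad(i\ne2),\qquad eH^2(\bar S,\Q_l(1))\simeq V_l(\Sha(A))\]
as $G_k$-modules.
\end{Th}

Theorem~\ref{T2} is \cite[Cor.~5]{K1}. It is obtained there from the case of Jacobians, through the cohomology of the relative Picard sheaf. We apply descent to $A$ itself. This is the classical argument of Ogg, \v Safarevi\v c and Grothendieck \cite{Ra}, see also \cite{Scn}, and we claim no novelty for it.

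Our contribution is the proof of Theorem~\ref{T3}. Cut $A$ out of the motive of a $K$-curve $\Gamma$ by a projector $\epsilon$, and let $z$ be the closure of $\epsilon$ in $S\times S$, where $S\to C$ is a model of $\Gamma$. The defect $z^2-z$ lies over finitely many points of $C$, so it is a combination of \emph{products of two curves}. Over a finite field, such products are killed by $1-\pi$, where $\pi$ is the projector onto the N\'eron--Severi group. Hence
\[e=(1-\pi)z\]
is already a projector. To make its odd cohomology vanish, we first reduce to $C=\PP^1$ and $B=0$ by Weil restriction. The proof uses no Chow--K\"unneth decomposition of $S$, no transcendental or birational motives, and no Shioda--Tate formula.

Several ingredients are borrowed. Passing through a Jacobian and a fibred surface is Kahn's idea. The projector $\pi$ is essentially the $\pi_2^{\mathrm{alg}}$ of \cite[Prop.~7.2.3]{KMP}. We compose correspondences over $C$ as Corti and Hanamura do \cite{CH}; Kawabe \cite{Ka} used their formalism, together with \cite[Th.~7.4.3]{KMP}, to compare transcendental motives of genus one fibrations. Projectors built from components of fibres occur in \cite{GM}. The comparison of $\Sha$ with a Brauer group is due to Artin and Grothendieck \cite[\S\S 3, 4]{BrIII}, see also \cite{Q}. We prove the part of it that we need, in a form where the action of correspondences is visible.

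\subsection*{Contents of this paper}
Section~\ref{s2} proves Theorem~\ref{T2}. Section~\ref{s3} studies correspondences on a fibred surface. Theorems~\ref{T3} and \ref{T1} are deduced in Section~\ref{s4}. Throughout, $n$ denotes a power of $l$.

\section{Proof of Theorem \ref{T2}}\label{s2}

Put $V=V_l(A)$. A polarisation and the Weil pairing give
\begin{equation}\label{eq:weil}
V\simeq V^*(1)=H^1_l(A)(1),
\end{equation}
and likewise for $B$. So we must compute the groups
\[H^i(\bar C,j_*V)=\Q\otimes\varprojlim H^i(\bar C,j_*A[n]).\]
All the maps below commute with $G_k$.

\subsection{Degrees $0$ and $2$}
The functor $V_l$ is left exact and kills the finitely generated group $\LN(A)$. Therefore
\begin{equation}\label{eq:H0}
H^0(\bar C,j_*V)=V^{G_F}=V_l(A(F))=V_l(B).
\end{equation}
If $U\subset\bar C$ is a dense open set of good reduction, Poincar\'e duality and \eqref{eq:weil} give
\[H^2(\bar C,j_*V)=H^2_c(U,V)\simeq(V^{G_F})^*=H^1_l(B).\]
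Twisting by $\Q_l(-1)$ yields the two isomorphisms of the theorem.

\subsection{Degree $1$}
Let $\Sel_n\subset H^1(F,A[n])$ be the inverse image of $\Sha(A)$. Since $B(\bar k)$ is divisible, the Kummer sequence of $A$ gives an exact sequence
\begin{equation}\label{eq:sel1}
0\to\LN(A)/n\to\Sel_n\to\Sha(A)[n]\to0.
\end{equation}
The Leray spectral sequence of $j$ identifies $H^1(\bar C,j_*A[n])$ with the group of classes in $H^1(F,A[n])$ which vanish over every $F_v$. The local Kummer sequences then give an exact sequence
\begin{equation}\label{eq:sel2}
0\to H^1(\bar C,j_*A[n])\to\Sel_n\to\prod_vA(F_v)/n.
\end{equation}

Let $\sA$ be the N\'eron model of $A_F$ over $\bar C$, and $\Phi_v$ its group of components at $v$. Multiplication by $n$ is \'etale and surjective on $\sA^0$, so $\sA^0(\sO_v)$ is $n$-divisible by Hensel's lemma. Hence $A(F_v)/n=\Phi_v/n$.\footnote{Neither this group nor $H^1(F_v,A[n])$ changes when $F_v$ is completed. So defining $\Sha(A)$ with completions gives the same $\Sha(A)[n]$.} The $\Phi_v$ are finite and almost all zero, so the last term of \eqref{eq:sel2} is killed by an integer independent of $n$. It follows that
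\[H^1(\bar C,j_*V)=\Q\otimes\varprojlim\Sel_n.\]
The groups $\LN(A)/n$ are finite, so \eqref{eq:sel1} stays exact in the limit. This gives the required sequence.\qed

\section{Correspondences on a fibred surface}\label{s3}

In this section $k$ is perfect. Correspondences act by $\alpha x=p_{2*}(\alpha\cdot p_1^*x)$. For a smooth, projective, geometrically connected $k$-surface $S$, put
\[H^2_\tr=H^2(\bar S,\Q_l(1))/(\NS(\bar S)\otimes\Q_l),\]
and let $I\subset CH^2(\bar S\times\bar S)$ be the span of the products $D\times D'$ of two divisors. We identify $CH^2(S\times S)$ with $CH^2(\bar S\times\bar S)^{G_k}$.

\subsection{Idempotents modulo products of divisors}

\begin{lemma}\label{l:lift}
Let $z\in CH^2(S\times S)$ satisfy $z^2-z\in I$. There is a projector $e\in CH^2(S\times S)$ which, for every $l$, kills $\NS(\bar S)\otimes\Q_l$ and acts like $z$ on $H^2_\tr$ and on $H^i(\bar S,\Q_l)$ for $i\neq2$. In particular, $eH^2(\bar S,\Q_l(1))\simeq zH^2_\tr$.
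\end{lemma}

\begin{proof}
For $\alpha\in CH^2(\bar S\times\bar S)$ we have
\begin{equation}\label{eq:ideal}
\alpha\circ(D\times D')=D\times\alpha D',\qquad(D\times D')\circ\alpha=({}^t\alpha D)\times D',
\end{equation}
so $I$ is a two-sided ideal. The product $D\times D'$ acts by $x\mapsto(x\cdot D)D'$ on divisors and on $H^2$, and by $0$ on $H^i$ for $i\ne2$. Thus $I$ kills $H^2_\tr$ and these $H^i$.

By Maschke's theorem, some $G_k$-stable subspace of $\Pic(\bar S)\otimes\Q$ maps isomorphically onto $\NS(\bar S)\otimes\Q$. Choose a basis $(D_i)$ of this subspace, let $(D_i')$ be the dual basis for the intersection form, and set
\[\pi=\sum D_i\times D_i'\in I.\]
This is a symmetric projector which acts as the identity on $\NS(\bar S)\otimes\Q$. It does not depend on the basis, so it is defined over $k$. Put
\[u=(1-\pi)z(1-\pi),\qquad\delta=u^2-u.\]
Then $u\equiv z\pmod I$, and therefore $\delta\in(1-\pi)I(1-\pi)$. By \eqref{eq:ideal}, $\delta$ is a combination of products $D\times D'$ with $D,D'\in\Pic^0(\bar S)\otimes\Q$.

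If $k$ is finite, then $\Pic^0(\bar S)$ is torsion, so $\delta=0$ and we take $e=u$. (In this case $(1-\pi)I=0$, so $u=(1-\pi)z$.) In general, $\delta^2=0$ because divisors in $\Pic^0$ are numerically trivial. We then take the usual lift $e=3u^2-2u^3$, for which $e^2-e=\delta^2(4\delta-3)=0$.

In both cases $e\equiv z\pmod I$ and $e\pi=0$, which proves the first assertion. A projector is injective on its image, so $eH^2(\bar S,\Q_l(1))$ meets $\NS(\bar S)\otimes\Q_l$ trivially. It therefore maps isomorphically onto $eH^2_\tr=zH^2_\tr$.
\end{proof}

\subsection{The closure of a correspondence}\label{s:closure}
Let $\Gamma$ be a smooth, projective, geometrically connected $K$-curve, with Jacobian $J$. By resolution of singularities for surfaces \cite{L}, it is the generic fibre of a flat morphism $S\to C$, with $S$ as above.

Let $\epsilon\in CH^1(\Gamma\times_K\Gamma)$. Every divisor is a difference of very ample ones, and $K$ is infinite. So Bertini's theorem allows us to write $\epsilon=\sum c_iZ_i$, where each $Z_i$ is a smooth connected ample curve. Both projections $Z_i\to\Gamma$ are then finite. Let $\sZ_i$ be the closure of $Z_i$ in $S\times_CS\subset S\times_kS$, and put
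\[z=\sum c_i\sZ_i\in CH^2(S\times S).\]
Fix a dense open $U\subset C$ over which $S$ and the $\sZ_i$ are smooth, and over which both projections $\sZ_i\to S$ are finite and flat.

\begin{lemma}\label{l:closure}
If $\epsilon^2=\epsilon$, then $z^2-z\in I$.
\end{lemma}

\begin{proof}
Let $\sZ,\sZ'$ be two of the $\sZ_i$, with generic fibres $Z,Z'$. Let $\Delta:S\to S\times S$ be the diagonal. The composition $\sZ'\circ\sZ$ is the direct image of the refined intersection class
\[\Delta^![\sZ\times_k\sZ']\in CH_2(\sZ\times_S\sZ')\]
under the projection to the two outer factors. This projection takes its values in $S\times_CS$.

Over $S_U\times S_U$, the map $\sZ\times_k\sZ'\to S\times S$ is flat. Hence over $U$ the refined class is the fundamental class of $\sZ_U\times_{S_U}\sZ'_U$ \cite[Th.~6.2~(b)]{F}. Its generic fibre is $[Z\times_\Gamma Z']$, whose direct image in $\Gamma\times_K\Gamma$ is $Z'\circ Z$, for the same reason.

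Thus $z^2-z$ comes from a class in $CH_2(S\times_CS)$ with generic fibre $\epsilon^2-\epsilon=0$. By the localisation sequence, this class is supported on finitely many closed fibres of $S\times_CS\to C$. Over $\bar k$, the components of these fibres are products of two curves of $\bar S$.
\end{proof}

\subsection{The action on cohomology}

\begin{prop}\label{p:coh}
With the notation of \S\ref{s:closure}:\\
a) (Artin, Grothendieck) There is a $G_k$-isomorphism $H^2_\tr\simeq V_l(\Sha(J))$.\\
b) If $C=\PP^1$ and $i\le1$, the map $H^i(\bar S,\Q_l)\to H^i(\Gamma_{F_s},\Q_l)^{G_F}$ is injective.\\
c) The maps of a) and b) carry the action of $z$ to that of $\epsilon$.
\end{prop}

\begin{proof}
a) Put $P=\Pic(\Gamma_{F_s})$ and $\Br=H^2(-,\G_m)$, and let $E$ be $F$ or one of the $F_v$. By Tsen's theorem, $H^i(E,\G_m)=0$ for $i>0$, and $\Br(\Gamma_{F_s})$ has no $l$-torsion. The Hochschild--Serre spectral sequence therefore gives
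\[\Br(\Gamma_E)[n]\simeq H^1(E,P)[n].\]
As $\bar S$ is regular, $\Br(\bar S)$ is a subgroup of $\Br(\Gamma_F)$ \cite[III.2.22]{M1}. We claim that $\Br(\bar S)[n]$ corresponds to $\Sha(P)[n]$.

Let $S_v$ be the fibre of $\bar S$ at $v$. By proper base change, $H^2(S_{\sO_v},\mu_n)=H^2(S_v,\mu_n)$. Since $S_v$ is a proper curve over $\bar k$, the maps
\[\Pic(S_{\sO_v})\to\Pic(S_v)\to H^2(S_v,\mu_n)\]
are surjective \cite[Arcata, IV.4]{SGA4h}. So $\Br(S_{\sO_v})[n]=0$ by the Kummer sequence, and every class of $\Br(\bar S)[n]$ vanishes over every $F_v$.

Conversely, let $\beta\in\Br(\Gamma_F)$ vanish over every $F_v$. It extends to the complement of finitely many fibres $S_v$. The obstructions to extending it further lie in the groups $H^3_{S_v}(\bar S,\G_m)$. By excision \cite[III.1.27]{M1}, the obstruction at $v$ can be computed over any \'etale neighbourhood of $v$. On a small enough punctured neighbourhood $\beta$ is zero, so the obstruction vanishes. This proves the claim.

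The Kummer sequence of $\bar S$ now reads
\[0\to\NS(\bar S)/n\to H^2(\bar S,\mu_n)\to\Sha(P)[n]\to0,\]
and in the limit $H^2_\tr\simeq V_l(\Sha(P))$. Finally, a closed point of $\Gamma$ gives an injection $J(F_s)\oplus\Z\to P$ with finite cokernel. The functor $V_l(\Sha(-))$ is additive with values in $\Q$-vector spaces, and $H^1(F,\Z)=0$. Hence the inclusion $J(F_s)\subset P$ induces an isomorphism $V_l(\Sha(J))\simeq V_l(\Sha(P))$.

b) The case $i=0$ is clear. For $i=1$ the map is, up to a twist, $V_l(\Pic(\bar S))\to V_l(P)$. Since $\Pic(\Gamma_F)$ injects into $P$, the kernel of $\Pic(\bar S)\to P$ is generated by components of fibres. All fibres are linearly equivalent and almost all are integral. So this kernel is finitely generated, and $V_l$ kills it.

c) By linearity we may treat a single curve $Z=Z_i$, with closure $\sZ$ and projections $a,b:\sZ\to S$. The trace of $\sZ$ on $S\times S_U$ is the smooth closed subvariety $\sZ_U$. By the projection formula, for $x\in H^i(\bar S,\mu_n)$, the restriction of $\sZ x$ over $\bar U$ is $b_*a^*x$. As $b$ is finite and flat over $U$, the Gysin map $b_*$ is induced by the trace $b_*\mu_n\to\mu_n$, which is the norm $N_b$ \cite[XVII, \S\S 6.2, 6.3]{SGA4}. Therefore
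\begin{equation}\label{eq:norm}
(\sZ x)|_{\Gamma_F}=N_b\,a^*(x|_{\Gamma_F}).
\end{equation}
On the cohomology of $\Gamma_{F_s}$, and on $P$, the operator $N_ba^*$ is the usual action of $Z$. This settles the case of b).

The map of a) is induced by
\[H^2(\bar S,\mu_n)\to H^2(\Gamma_F,\mu_n)\to\Br(\Gamma_F)[n]\simeq H^1(F,P)[n].\]
On $\Gamma_F$, the operators $a^*$ and $N_b$ come from morphisms of sheaves $\G_m\to a_*\G_m$ and $b_*\G_m\to\G_m$, and the functors $a_*$, $b_*$ are exact. So they commute with $\mu_n\to\G_m$ and with the Hochschild--Serre spectral sequence. Together with \eqref{eq:norm}, this settles the case of a).
\end{proof}

\section{Proofs of Theorems \ref{T3} and \ref{T1}}\label{s4}

\subsection{Reduction to $C=\PP^1$ and $B=0$}
Theorem~\ref{T3} involves $A$ only through the $G_k$-modules $V_l(\Sha(A))$, which depend additively on $A$ up to isogeny. Choose a finite separable morphism $C\to\PP^1$, and let $R$ be the Weil restriction of $A$ from $K$ to $k(t)$. It is an abelian variety. Shapiro's lemma, applied over $\bar k(t)$ and over its henselisations, gives $\Sha(R)=\Sha(A)$.

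By Poincar\'e reducibility and \cite[\S 6]{C}, $R$ is isogenous to $R_0\times R_1$, where $R_0$ is defined over $k$ and $R_1$ has trace zero. By Theorem~\ref{T2}, $V_l(\Sha(R_0))$ is a quotient of the first cohomology group of $\PP^1_{\bar k}$ with constant coefficients, so it vanishes. Replacing $A$ by $R_1$, we may assume that $C=\PP^1$ and $B=0$.

\subsection{Proof of Theorem \ref{T3}}
As $K$ is infinite, $A$ is a quotient of the Jacobian $J$ of a curve $\Gamma$ as in \S\ref{s:closure} \cite[Th.~10.1]{M2}. So it is, up to isogeny, the image of an idempotent of $\End(J)\otimes\Q$. By Weil's theorem \cite[Prop.~3.3]{Sco}, the action on divisor classes of degree $0$ identifies $\End(h^1(\Gamma))$ with $\End(J)\otimes\Q$. We thus obtain a projector $\epsilon\in CH^1(\Gamma\times_K\Gamma)$ which kills $H^0$ and $H^2$ of $\Gamma_{F_s}$, and satisfies
\[\epsilon H^1(\Gamma_{F_s},\Q_l(1))\simeq V_l(A),\qquad\epsilon V_l(\Sha(J))\simeq V_l(\Sha(A)).\]
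By Poincar\'e duality and \eqref{eq:weil}, the transpose ${}^t\epsilon$ also kills $H^0$, and its image in $H^1(\Gamma_{F_s},\Q_l(1))$ is also isomorphic to $V_l(A)$.

Let $S$ and $z$ be as in \S\ref{s:closure}. Since $B=0$, we have $V_l(A)^{G_F}=0$ by \eqref{eq:H0}. Apply Proposition~\ref{p:coh} b) and c) to $\epsilon$ and to ${}^t\epsilon$: both $z$ and ${}^tz$ kill $H^0(\bar S,\Q_l)$ and $H^1(\bar S,\Q_l)$. By Poincar\'e duality, $z$ kills $H^i(\bar S,\Q_l)$ for all $i\ne2$. Moreover, Proposition~\ref{p:coh} a) and c) give
\[zH^2_\tr\simeq\epsilon V_l(\Sha(J))\simeq V_l(\Sha(A)).\]
By Lemma~\ref{l:closure}, we may apply Lemma~\ref{l:lift} to $z$. The resulting projector $e$ has the required properties, and none of the choices made depends on $l$.\qed

\subsection{Proof of Theorem \ref{T1}}
Define $\sha(A,K/k)=(S,e)$. By Theorem~\ref{T3}, this effective Chow motive has its $l$-adic realisation in degree $2$, where it equals $V_l(\Sha(A))(-1)$. The realisations of $h^1(B)$ and $\ln(A,K/k)$ are $H^1_l(B)$ in degree $1$ and $\LN(A)\otimes\Q_l$ in degree $0$.

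For a motive $M$ over $\F_q$, with Frobenius endomorphism $\phi_M$, the traces $\tr(\phi_M^m)$ are rational numbers which can be computed in any realisation. Hence
\begin{equation}\label{eq:Z}
\begin{aligned}
Z(M,t)&:=\exp\sum_{m\ge1}\tr(\phi_M^m)\frac{t^m}{m}\\
&\phantom{:}=\prod_i\det\bigl(1-\phi t\mid H^i_l(M)\bigr)^{(-1)^{i+1}}.
\end{aligned}
\end{equation}
A twist by $\Q_l(-1)$ changes $t$ into $qt$. Both parts of Theorem~\ref{T1} now follow from \eqref{eq:L} and \eqref{eq:Z}, on taking determinants in Theorem~\ref{T2}.\qed

\begin{rems}
These complements recover the remaining assertions of \cite{K1} on the motive $\sha(A,K/k)$ and its $Z$-function in Section~3 of that paper, apart from canonicity and functoriality. They are not used above.

1) For $k=\F_q$, the polynomial $Z(\sha(A,K/k),t)^{-1}$ has rational coefficients and divides $\det(1-\phi t\mid H^2(\bar S,\Q_l))$. By \cite{WI}, it lies in $\Z[t]$ and its inverse roots are Weil $q$-numbers of weight $2$.

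2) The motive $(S,e)$ is a direct summand of $t^2(S)$, so it also has weight $2$ in the sense of Chow--K\"unneth decompositions. To see this, let $\tau$ be the projector defining $t^2(S)$ \cite[Prop.~7.2.3]{KMP}, and $\sigma=1-\tau$. The motive $(S,\sigma)$ is a sum of twists of Artin motives and of motives $h^1$ of abelian varieties, so it is finite-dimensional in Kimura's sense. Its cohomology is killed by $e$. Hence $\sigma e\sigma$ is homologically trivial, and so nilpotent \cite[Prop.~7.5]{Ki}. Then $e\sigma e$ is nilpotent, and $e\tau e=e-e\sigma e$ is an automorphism of $(S,e)$ which factors through $t^2(S)$.

3) Theorem~\ref{T3} also holds for $k$ imperfect of characteristic $p$, by the Frobenius argument used in \cite{K1}. Construct $(S,e)$ over the perfect closure. It is defined over some $k^{1/p^m}$, and then $S^{(p^m)}$ descends to $k$. The relative Frobenius $S\to S^{(p^m)}$ induces an isomorphism of Chow motives, and rational Chow groups are unchanged by purely inseparable extensions.
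\end{rems}

\end{document}
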